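\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sign}{\operatorname{sign}}

\title{A Lyapunov function for the stochastic algorithm\\
finding $p$-means on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Arnaudon and Miclo on the convergence
of their annealing algorithm to the $p$-means of a probability measure $\nu$ on
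the circle. It consists in applying Dynkin's formula to one explicit test
function, and it treats all $p\in[1,\infty)$ together. No spectral gap, adjoint
operator or regularity of the marginal densities is needed. The argument also
weakens the hypotheses: $\nu$ can be arbitrary, the sampling rate only has to
grow faster than $\ln^3t$, and the cooling constant only has to exceed the
largest depth of a well containing no $p$-mean. The probability of being outside
a given neighborhood of the $p$-means decays polynomially in time.
\end{abstract}

\section{Introduction}

The aim of this paper is to give an elementary proof of the main result of
Arnaudon and Miclo \cite{AM}: a Brownian motion on the circle, which makes
suitably tuned jumps toward samples of a probability measure, finds the
$p$-means of this measure.

\subsection{The notion of $p$-means}

Let $\nu$ be a probability measure on a compact metric space $(M,d)$ and let
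$p\geq1$. The $p$-means of $\nu$ are the global minimizers of
\[
U_p(x):=\int d^p(x,y)\,\nu(dy),
\]
and their set is denoted by $\cM$. Medians correspond to $p=1$ and intrinsic
means to $p=2$.

When $\nu$ is supported by a small ball of a Riemannian manifold, stochastic
gradient descent finds the $p$-mean \cite{ADPY}. On the circle, the case $p=2$
has a special structure, studied in \cite{Charlier,HH}. In general $U_p$ has
local minima which are not global, and this is the reason for resorting to
simulated annealing.

\subsection{The case of the circle}

From now on $M$ is the circle $\TT:=\RR/(2\pi\ZZ)$ with its angular distance. For
$x,y\in\TT$, let $u$ be the representative of $y-x$ in $(-\pi,\pi]$ and put
\[
v(x,y):=p\sign(u)|u|^{p-1},\qquad\text{so that}\qquad |v|\leq K:=p\pi^{p-1}.
\]
The algorithm $X=(X_t)_{t\geq0}$ of \cite{AM} depends on two continuous schemes
$\alpha:\RR_+\to(0,\infty)$ and $\beta:\RR_+\to\RR_+$. It moves as a Brownian
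motion, except at the times of an independent Poisson process of intensity
$1/\alpha_t$. At such a time $T$, a new independent sample $Y$ of $\nu$ is drawn
and
\[
X_T:=X_{T-}+\tfrac12\alpha_T\beta_T\,v(X_{T-},Y).
\]

To state the result, let $H(x,y)$ be the infimum, over the continuous paths from
$x$ to $y$, of the maximum of $U_p$ along the path. Consider the constants
\begin{align*}
b_*&:=\sup_{y\in\TT}\ \inf_{x\in\cM}\ \bigl(H(x,y)-U_p(y)\bigr),\\
b(U_p)&:=\sup_{x,y\in\TT}\bigl(H(x,y)-U_p(x)-U_p(y)\bigr)+\min U_p .
\end{align*}
The first is the analogue of the constant of Hajek \cite{Hajek88}, and the second
is that of Holley, Kusuoka and Stroock \cite{HKS}. Taking $x\in\cM$ in the second
line shows that $0\leq b_*\leq b(U_p)$.

\begin{theo}\label{t1}
Let $p\geq1$ and assume that $\nu$ has no atom. Consider schemes such that
\begin{equation}\label{ab}
\lim_{t\to\infty}\alpha_t\ln^3t=0,\qquad
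\beta_t=b^{-1}\ln(1+t)\quad\text{with } b>b_* .
\end{equation}
Then for any neighborhood $\cN$ of $\cM$ there exists $c>0$ such that, uniformly
in the law of $X_0$,
\[
\PP[X_t\notin\cN]=\cO(t^{-c})\qquad\text{as }t\to\infty .
\]
\end{theo}

This contains Theorem~1.1 of \cite{AM}, with its explicit constants. Indeed, that
theorem asserts that $\PP[X_t\in\cN]\to1$ when $\nu$ has a H\"older density of
exponent $a\in(0,1]$, $b>b(U_p)$ and $\alpha_t=(1+t)^{-1/a_p}$, where
$a_p=\min(a,p-1)$ if $1<p<2$ and $a_p=a$ otherwise.

To deal with irregular measures, a second algorithm $Z$ is introduced in
\cite{AM}. It is defined like $X$, except that the sample used at a jump time $T$
is shifted by an independent variable of density $q_T$, where
\begin{equation}\label{q}
q_t(u):=\kappa_t(1-\kappa_t|u|)_+,\qquad \kappa_t:=(1+t)^k,\qquad k>0 .
\end{equation}

\begin{theo}\label{t2}
Let $p\geq1$ and let $\nu$ be any probability measure on $\TT$. Under
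\eqref{ab}, the conclusion of Theorem~\ref{t1} holds for $X$, and it holds for
$Z$ whatever $k>0$.
\end{theo}

This contains Theorem~1.2 of \cite{AM}, which concerns $Z$ with $p=2$,
$b>b(U_2)$ and $\alpha_t=(1+t)^{-c'}$, $c'\geq2k+1$.

\begin{rem}
Remark~5.2 of \cite{AM} asks whether the dependence of $a_p$ on $p$ is
necessary. It is not, since every negative power of $1+t$ is admissible in
\eqref{ab}. That $b(U_p)$ should not always be the critical constant was
anticipated in \cite[Section~2.1]{AM}.
\end{rem}

\subsection{Discussion}

The proof in \cite{AM} follows the $\mathbb{L}^2$ distance between the law of
$X_t$ and the Gibbs measure proportional to $\exp(-\beta_tU_p)$, using the
spectral gap estimate of \cite{HKS}. The Gibbs measure is not invariant for the
dynamics with jumps, and the defect is measured through the adjoint of the
generator. This requires inverting the jump maps, separately for $p=1$, $1<p<2$,
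$p=2$ and $p>2$, and it is the source of the H\"older assumption and of the
exponent $a_p$. The related works known to us get around these computations by
changing the algorithm. In \cite{AMgen} the cost is smoothed by the heat kernel,
while in \cite{AMmeans} and in the work of Gadat, Gavra and Risser \cite{GGR} the
process which is analyzed has a random drift in place of the jumps.

Here the algorithm is unchanged, but its generator only acts on a test function,
so that the jumps are handled by Taylor's formula. The tools are classical.
Bounds at fixed times from drift conditions go back at least to Hajek
\cite{Hajek82}; see also Pemantle and Rosenthal \cite{PR}. Composing a Lyapunov
function with a time-dependent concave map is a device from subgeometric
ergodicity, as in Douc, Fort and Guillin \cite{DFG}. Our function is a variant of
the expression of exit functionals of a one-dimensional diffusion through its
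scale function and speed measure \cite[Section~5.5]{KS}. For another process in
dimension one, Monmarch\'e \cite{Mon} obtained exit time estimates and the sharp
cooling condition. What is specific to the present paper is the choice
\eqref{h}--\eqref{V} of the function, which makes these tools apply to $X$.

The method has two limitations. The proof in \cite{AM} shows along the way that
the law of $X_t$ approaches the Gibbs measure, whereas ours does not say how the
mass is shared among several $p$-means. Also, our construction is
one-dimensional, and it does not address the conjecture of \cite{AM} on general
compact manifolds.

The plan is as follows. Section~\ref{s2} states the properties required of the
Lyapunov function, which is constructed in Section~\ref{s3}. Theorem~\ref{t1} is
deduced in Section~\ref{s4}. The last section is only needed for
Theorem~\ref{t2}.

\section{Principles underlying the proof}\label{s2}

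Write $U:=U_p-\min U_p$, so that $U\geq0$ and $\cM=\{U=0\}$. Until
Section~\ref{s5}, we work under the assumptions of Theorem~\ref{t1}.

\subsection{The generator}

At time $s$, the generator of $X$ acts on $f\in\cC^2(\TT)$ by
\begin{equation}\label{L}
L_sf(x)=\frac12f''(x)+\frac1{\alpha_s}\int
\Bigl[f\bigl(x+\tfrac12\alpha_s\beta_sv(x,y)\bigr)-f(x)\Bigr]\nu(dy).
\end{equation}
Since $d^p(\cdot,y)$ is a primitive of $-v(\cdot,y)$, Fubini's theorem gives
\begin{equation}\label{Uprime}
U'(x)=-\int v(x,y)\,\nu(dy).
\end{equation}
As $\nu$ has no atom, the right-hand side is continuous, by dominated
convergence. Thus $U\in\cC^1(\TT)$, $|U'|\leq K$ and $U'=0$ on $\cM$. By
Taylor's formula,
\begin{equation}\label{taylor}
2L_sf(x)\leq f''(x)-\beta_sU'(x)f'(x)
+K^2\alpha_s\beta_s^2\sup_{d(x,y)\leq K\alpha_s\beta_s}|f''(y)| .
\end{equation}

\subsection{Outline of the proof}

Fix $\theta\in(0,1)$ such that $b_1:=b_*+\theta\max U<b$. Given a large time $t$,
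put
\[
\beta:=\beta_t\geq1,\qquad \tau:=e^{b_1\beta}=(1+t)^{b_1/b},\qquad
I:=[t-\tau,t].
\]
The process will only be observed during $I$. Since $\tau/t\to0$, \eqref{ab}
implies
\begin{equation}\label{small}
\lim_{t\to\infty}\ \sup_{s\in I}\ \bigl(\beta-\beta_s+\alpha_s\beta^3\bigr)=0 .
\end{equation}
The letter $C$ stands for positive constants, which may change from line to line
but do not depend on the time and space variables or on the law of $X_0$.

\begin{pro}\label{lyap}
For all $t$ large enough, there is a non-negative $V\in\cC^2(\TT)$ such that
\begin{enumerate}
\item[\rm(a)] $V\leq C\tau$;
\item[\rm(b)] $V\leq C\exp\bigl(K\beta\,d(\cdot,\cM)\bigr)$;
\item[\rm(c)] $e^{\theta\beta U}\leq C(1+\beta^2V)$;
\item[\rm(d)] $L_sV\leq C\beta-e^{\theta\beta U}/C$ for all $s\in I$.
\end{enumerate}
\end{pro}

By (b) and (d), $V(X_s)$ has a strong downward drift whenever it is large. By
(a), the interval $I$ leaves it enough time to come down. By (c), this brings
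$X_t$ close to $\cM$. Section~\ref{s4} makes these three sentences quantitative.

To guess $V$, note that if $f'=e^{\beta U}h$, then
$f''-\beta U'f'=e^{\beta U}h'$. Property (d) therefore suggests
$h'=-e^{-(1-\theta)\beta U}$ outside $\cM$. We make two changes to this choice.
Subtracting $|h|$ from $h'$ creates a margin which absorbs both the jumps and the
variation of the temperature. Replacing $e^{\beta U}$ by $e^{\beta U}-1$ in $f'$
removes the corners at $\cM$.

\section{The Lyapunov function}\label{s3}

This section proves Proposition~\ref{lyap}.

\subsection{Construction}

Consider a connected component of $\TT\setminus\cM$, identified with an interval
$(x_-,x_+)$ of length at most $2\pi$. On this interval define
\begin{equation}\label{h}
h(x):=\int_x^z\exp\bigl(|x-y|-(1-\theta)\beta U(y)\bigr)\,dy,
\end{equation}
where $z\in(x_-,x_+)$ is chosen so that
$\int_{x_-}^{x_+}(e^{\beta U}-1)h\,dx=0$. This is possible because the latter
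integral is continuous in $z$, negative for $z=x_-$ and positive for $z=x_+$. Do
this on every component, and put $h:=0$ on $\cM$. Outside $\cM$ we have
\begin{equation}\label{hprime}
h'=-|h|-e^{-(1-\theta)\beta U},\qquad |h|+|h'|\leq 1+4\pi e^{2\pi}.
\end{equation}
The integral of $(e^{\beta U}-1)h$ over any arc with endpoints in $\cM$ is zero.
So a function $V$ on $\TT$ is defined by
\begin{equation}\label{V}
V'=(e^{\beta U}-1)h,\qquad V=0\ \text{ on }\cM .
\end{equation}
Since $U=U'=0$ on $\cM$ and $h$ is bounded, $V''$ exists and vanishes on $\cM$.
Elsewhere,
\begin{equation}\label{Vsecond}
V''=\beta U'e^{\beta U}h+(e^{\beta U}-1)h',
\end{equation}
which tends to $0$ as one approaches $\cM$. Hence $V\in\cC^2(\TT)$. On each
component, $V$ increases up to $z$ and then decreases, so $V\geq0$.

\subsection{Estimates of $V$}

\begin{lem}\label{size}
The function $V$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}.
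\end{lem}

\begin{proof}
The three bounds are clear on $\cM$, so consider a component $(x_-,x_+)$. For
$x\in(x_-,z]$,
\begin{equation}\label{double}
V(x)=\int_{x_-}^x\int_u^z\bigl(e^{\beta U(u)}-1\bigr)\,
e^{y-u-(1-\theta)\beta U(y)}\,dy\,du,
\end{equation}
and a symmetric formula holds on $[z,x_+)$.

(a) Let $m$ be a point where $U$ is maximal on $[x_-,x_+]$. By symmetry we may
assume that $z\leq m$. If $x_-<u\leq y\leq z$, every path from $y$ to $\cM$ goes
through $u$ or $m$, and thus reaches the level $U(u)$. This gives
$U(u)-U(y)\leq b_*$. So the integrand in \eqref{double} is at most
$e^{2\pi}\tau$, and $V\leq V(z)\leq C\tau$ on the whole component.

(b) Integrate the bound
$|V'|\leq Ce^{\beta U}\leq C\exp(K\beta\,d(\cdot,\cM))$ from the nearest point of
$\cM$.

(c) There is nothing to prove at a point $x$ where $\beta U(x)\leq K+1$.
Otherwise, assume by symmetry that $x\leq z$. On $[x-1/\beta,x]$ we have
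$|\beta U-\beta U(x)|\leq K$ and $\beta U>1$, so this segment lies in $(x_-,z]$.
On the triangle $x-1/\beta\leq u\leq y\leq x$, whose area is $1/(2\beta^2)$, the
integrand in \eqref{double} is at least $\frac12e^{-2K}e^{\theta\beta U(x)}$.
\end{proof}

\subsection{Estimate of $L_sV$}

All the terms in \eqref{taylor} will be compared with
\[
\Psi:=e^{\beta U}|h|+e^{\theta\beta U}\geq1 .
\]
By \eqref{hprime}, we have $\Psi=-e^{\beta U}h'$ outside $\cM$.

\begin{lem}\label{Psi}
On $\TT$,
\begin{equation}\label{ode}
|V''-\beta U'V'+\Psi|\leq C\beta,\qquad |V'|\leq\Psi,\qquad
|V''|\leq C\beta\Psi .
\end{equation}
Furthermore, $\Psi(y)\leq C\Psi(x)$ whenever $d(x,y)\leq1/\beta$.
\end{lem}

\begin{proof}
The function $V''-\beta U'V'+\Psi$ equals $1$ on $\cM$ and, by \eqref{Vsecond},
it equals $\beta U'h-h'$ elsewhere. This gives the first bound. The second is
clear, and the third follows from the first two.

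Now consider the segment from $x$ to $y$. If it meets $\cM$, then
$\beta U(y)\leq K$, so that $\Psi(y)\leq C\leq C\Psi(x)$. If it does not, $\Psi$
is Lipschitz on it and, almost everywhere,
\[
|\Psi'|\leq K\beta\Psi+e^{\beta U}|h'|=(K\beta+1)\Psi .
\]
Therefore $\Psi(y)\leq e^{K+1}\Psi(x)$.
\end{proof}

Let $t$ be large and $s\in I$. By \eqref{small} we have
$K\alpha_s\beta_s\leq1/\beta$, so \eqref{taylor} and Lemma~\ref{Psi} give
\[
2L_sV\leq C\beta-\Psi+C\bigl(\beta-\beta_s+\alpha_s\beta^3\bigr)\Psi
\leq C\beta-\Psi/2,
\]
where \eqref{small} was used again in the last step. Since
$\Psi\geq e^{\theta\beta U}$, this proves (d) and completes the proof of
Proposition~\ref{lyap}.

\section{Proof of convergence}\label{s4}

The next lemma turns a drift condition into a bound at the fixed time $t$.

\begin{lem}\label{drift}
Let $V\in\cC^2(\TT)$ be non-negative and let $A,B,\Lambda,R>0$. Assume that for
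all $s\in I$, we have $L_sV\leq B$ on $\TT$ and $L_sV\leq-\Lambda$ on $\{V>A\}$.
Then
\[
\PP[V(X_t)\geq R]\leq3\left(\frac{\max V}{\Lambda\tau}
+\frac B\Lambda\ln\Bigl(1+\frac{\Lambda\tau}R\Bigr)+\frac AR\right).
\]
\end{lem}

\begin{proof}
The function $F(u):=1-(1-u)_+^3$ is concave and $\cC^2$ on $\RR_+$. It satisfies
$F(0)=0$ and $0\leq F'\leq3$, and it equals $1$ on $[1,\infty)$. For $s\in I$,
put
\[
r_s:=R+\Lambda(t-s),\qquad G_s:=F(V/r_s).
\]
Applying the concavity of $F$ to both terms of \eqref{L}, we get
\[
(\partial_s+L_s)G_s\leq F'(V/r_s)\left(\frac{L_sV}{r_s}
+\frac{\Lambda V}{r_s^2}\right).
\]
The right-hand side vanishes where $V\geq r_s$ and is non-positive where
$A<V<r_s$. Where $V\leq A$, it is at most $3(B/r_s+\Lambda A/r_s^2)$. Dynkin's
formula
\begin{equation}\label{dynkin}
\EE[G_t(X_t)]=\EE[G_{t-\tau}(X_{t-\tau})]
+\int_I\EE\bigl[(\partial_s+L_s)G_s(X_s)\bigr]\,ds
\end{equation}
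thus yields
\[
\PP[V(X_t)\geq R]\leq\EE[G_t(X_t)]\leq\frac{3\max V}{\Lambda\tau}
+3\int_R^{R+\Lambda\tau}\left(\frac B{\Lambda r}+\frac A{r^2}\right)dr .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By compactness, we can choose first $\gamma>0$ and then
$\varepsilon\in(0,\gamma]$, independently of $t$, such that
\[
\theta U\geq3\gamma\ \text{ outside }\cN,\qquad
\theta U\geq2\varepsilon\ \text{ on }\{d(\cdot,\cM)\geq\gamma/K\}.
\]
With $V$ and $C$ as in Proposition~\ref{lyap}, take
\[
A:=Ce^{\gamma\beta},\qquad B:=C\beta,\qquad\Lambda:=e^{\varepsilon\beta},\qquad
R:=e^{2\gamma\beta},
\]
and let $t$ be large. By (d), $L_sV\leq B$ everywhere. On $\{V>A\}$, (b) gives
$d(\cdot,\cM)\geq\gamma/K$, and then (d) gives
$L_sV\leq C\beta-e^{2\varepsilon\beta}/C\leq-\Lambda$. By (c), $V\geq R$ outside
$\cN$. Finally $\ln(1+\Lambda\tau/R)=\cO(\beta)$, so Lemma~\ref{drift} and (a)
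give
\[
\PP[X_t\notin\cN]\leq\PP[V(X_t)\geq R]
=\cO\bigl(\beta^2e^{-\varepsilon\beta}\bigr)
=\cO\bigl(t^{-\varepsilon/b}\ln^2t\bigr).\qedhere
\]
\end{proof}

\section{Extension to all probability measures $\nu$}\label{s5}

We now prove Theorem~\ref{t2}, with the same functions $h$, $V$ and $\Psi$.

\subsection{The algorithm $X$}\label{s51}

The absence of atoms was only used to get $U\in\cC^1(\TT)$. In general $U$ is
$K$-Lipschitz and \eqref{Uprime} holds almost everywhere. Relation
\eqref{hprime} and Lemma~\ref{size} are unchanged. The function $V'$ is
continuous, vanishes on $\cM$ and has a common Lipschitz constant on the
components of $\TT\setminus\cM$. So it is Lipschitz on $\TT$, and $V''=0$ almost
everywhere on $\cM$. It follows that \eqref{ode} holds almost everywhere, while
the last assertion of Lemma~\ref{Psi} holds everywhere. Using \eqref{taylor} with
an essential supremum, we obtain (d) almost everywhere.

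This is enough for Lemma~\ref{drift}. Indeed, the law of $X_s$ is absolutely
continuous for $s>0$: given the Poisson times and the trajectory up to the last
of them before $s$ (or up to time $0$ if there is none), $X_s$ is a
non-degenerate Gaussian variable modulo $2\pi$. Write \eqref{dynkin} with $V$
replaced by standard mollifications $V_n$. We have $V_n\to V$ and $V_n'\to V'$
uniformly, and $V_n''\to V''$ boundedly and almost everywhere. By dominated
convergence, \eqref{dynkin} holds for $V$, and its integrand only needs to be
bounded almost everywhere on $\TT$. The rest of Section~\ref{s4} applies as it
stands.

\subsection{The algorithm $Z$}

The generator $\widetilde L_s$ of $Z$ is given by \eqref{L} with $\nu*q_s$ in
place of $\nu$. As $v(x,y)$ only depends on $y-x$, it satisfies \eqref{taylor}
with $U'*q_s$ in place of $U'$. The proof of Lemma~\ref{drift} applies to $Z$
without change. So it suffices to check (a)--(d) for $\widetilde L_s$ and
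\[
W:=V*q_t,
\]
which is non-negative and $\cC^2$, since $V'$ is Lipschitz.

For large $t$ we have $1/\kappa_t\leq1/\beta$. Hence (a), (b) and (c) pass from
$V$ to $W$, with larger constants. Moreover Lemma~\ref{Psi}, in the form given in
Section~\ref{s51}, implies
\[
|W'|\leq C\Psi,\qquad |W''|\leq C\beta\Psi,\qquad \Psi*q_t\geq\Psi/C .
\]
It also bounds the oscillation of $V'$ on $[x-1/\kappa_t,x+1/\kappa_t]$ by
$C\beta\Psi(x)/\kappa_t$, so that
\[
\bigl|(U'V')*q_t-(U'*q_t)W'\bigr|\leq C\beta\Psi/\kappa_t .
\]
Convolving the first bound of \eqref{ode} with $q_t$, we deduce that
\[
W''-\beta(U'*q_t)W'\leq C\beta-\Psi/C+C\beta^2\Psi/\kappa_t .
\]
Next, for $s\in I$, \eqref{q} shows that $q_s\geq(\kappa_s/\kappa_t)q_t$. As both
$q_s$ and $q_t$ are probability densities,
\[
|U'*q_s-U'*q_t|\leq K\|q_s-q_t\|_{\mathbb{L}^1}
\leq2K(1-\kappa_s/\kappa_t)\leq C\tau/t .
\]
Inserting these bounds in \eqref{taylor}, we obtain
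\[
2\widetilde L_sW\leq C\beta-\frac\Psi C
+C\left(\frac{\beta^2}{\kappa_t}+\frac{\beta\tau}t
+\beta-\beta_s+\alpha_s\beta^3\right)\Psi .
\]
The parenthesis tends to $0$ as $t\to\infty$, uniformly in $s\in I$. This proves
(d), and Theorem~\ref{t2} follows.

\begin{thebibliography}{99}

\bibitem{ADPY}
M.~Arnaudon, C.~Dombry, A.~Phan and L.~Yang.
Stochastic algorithms for computing means of probability measures.
\emph{Stochastic Process. Appl.} \textbf{122} (2012), 1437--1455.

\bibitem{AMmeans}
M.~Arnaudon and L.~Miclo.
Means in complete manifolds: uniqueness and approximation.
\emph{ESAIM Probab. Stat.} \textbf{18} (2014). arXiv:1207.3232.

\bibitem{AMgen}
M.~Arnaudon and L.~Miclo.
A stochastic algorithm finding generalized means on compact manifolds.
\emph{Stochastic Process. Appl.} \textbf{124} (2014), 3463--3479.
arXiv:1305.6295.

\bibitem{AM}
M.~Arnaudon and L.~Miclo.
A stochastic algorithm finding $p$-means on the circle.
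\emph{Bernoulli} \textbf{22} (2016), 2237--2300. arXiv:1301.7156.

\bibitem{Charlier}
B.~Charlier.
Necessary and sufficient condition for the existence of a Fr\'echet mean on the
circle. \emph{ESAIM Probab. Stat.} \textbf{17} (2013). arXiv:1109.1986.

\bibitem{DFG}
R.~Douc, G.~Fort and A.~Guillin.
Subgeometric rates of convergence of $f$-ergodic strong Markov processes.
\emph{Stochastic Process. Appl.} \textbf{119} (2009), 897--923.

\bibitem{GGR}
S.~Gadat, I.~Gavra and L.~Risser.
How to calculate the barycenter of a weighted graph.
\emph{Math. Oper. Res.} \textbf{43} (2018). arXiv:1605.04148.

\bibitem{Hajek82}
B.~Hajek.
Hitting-time and occupation-time bounds implied by drift analysis with
applications. \emph{Adv. in Appl. Probab.} \textbf{14} (1982), 502--525.

\bibitem{Hajek88}
B.~Hajek.
Cooling schedules for optimal annealing.
\emph{Math. Oper. Res.} \textbf{13} (1988), 311--329.

\bibitem{HKS}
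R.~Holley, S.~Kusuoka and D.~Stroock.
Asymptotics of the spectral gap with applications to the theory of simulated
annealing. \emph{J. Funct. Anal.} \textbf{83} (1989), 333--347.

\bibitem{HH}
T.~Hotz and S.~Huckemann.
Intrinsic means on the circle: uniqueness, locus and asymptotics.
\emph{Ann. Inst. Statist. Math.} \textbf{67} (2015). arXiv:1108.2141.

\bibitem{KS}
I.~Karatzas and S.~E.~Shreve.
\emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, 1991.

\bibitem{Mon}
P.~Monmarch\'e.
Piecewise deterministic simulated annealing.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{13} (2016). arXiv:1410.1656.

\bibitem{PR}
R.~Pemantle and J.~S.~Rosenthal.
Moment conditions for a sequence with negative drift to be uniformly bounded in
$L^r$. \emph{Stochastic Process. Appl.} \textbf{82} (1999), 143--155.

\end{thebibliography}
\end{document}
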